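\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremint}{Theorem}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\sS}{\mathsf S}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dd}{\mathrm d}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
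\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}

\title[No strict universal Lie $\infty$-algebroid]{A Lie group action whose singular foliation\\ has no strict universal Lie $\infty$-algebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A singular foliation with a geometric resolution has a universal Lie $\infty$-algebroid. If this algebroid can be chosen strict, that is, with no brackets of arity three or more, then the foliation comes from a Lie algebroid. Laurent-Gengoux, Louis and Ryvkin asked whether the converse holds. We show that it does not. We construct a smooth action of a $17$-dimensional Lie group on $\R^9$ whose foliation has a finite geometric resolution, but no strict universal Lie $\infty$-algebroid on any neighborhood of the origin. We also give global real analytic and holomorphic counterexamples.

\vskip 2mm\noindent The obstruction is a bound, depending only on ranks, for the order of vanishing of invariant sections of representations of certain Lie algebroids.

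\vskip 2mm\noindent In the other direction, we prove that the converse does hold for all linear actions and all algebraic group actions on affine space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent A singular foliation is a locally finitely generated module of vector fields that is closed under the Lie bracket \cite{AS09}. Most examples arise as the image of the anchor of a Lie algebroid, but the foliation does not determine such an algebroid. Laurent-Gengoux, Lavau and Strobl found a canonical substitute \cite{LGLS20}. Suppose that $\cF$ has a \emph{geometric resolution}
\[
\cdots\longrightarrow\Gamma(E_{-2})\xrightarrow{\ \dd\ }\Gamma(E_{-1})\xrightarrow{\ \dd\ }\Gamma(E_0)\xrightarrow{\ \rho\ }\cF\longrightarrow 0
\]
by vector bundles of finite rank. In the smooth setting, and locally in the analytic ones, $E$ then carries brackets $l_1=\dd,l_2,l_3,\dots$ which make it a Lie $\infty$-algebroid. It is unique up to homotopy and is called a \emph{universal Lie $\infty$-algebroid} of $\cF$.

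\begin{deff}
A Lie $\infty$-algebroid is \emph{strict} if $l_k=0$ for all $k\geq3$.
\end{deff}

\noindent If a universal Lie $\infty$-algebroid is strict, then $E_0$ is a Lie algebroid inducing $\cF$. The converse is posed by Laurent-Gengoux, Louis and Ryvkin as \cite[Question 3.1.14]{LGLR24}:

\vskip 2mm\noindent\textbf{Question:} Suppose that a singular foliation has a geometric resolution and is the image of the anchor of a Lie algebroid. Does it have a strict universal Lie $\infty$-algebroid?

\vskip 2mm\noindent Nahari and Strobl gave a notable positive instance \cite{NS24}. They constructed a Lie algebroid for the singular octonionic Hopf foliation and extended it to a strict universal Lie $3$-algebroid. Universal Lie $\infty$-algebroids of several linear actions were computed by Singh \cite{S23}. On the negative side, a Chevalley--Eilenberg class found in \cite{LGLS20} can force $l_3\neq0$, but only on resolutions in which $E_0$ has minimal rank. The question allows every resolution, of finite or infinite length. The finiteness of the ranks is essential, since without it Lie $\infty$-algebroids can be rectified \cite{N19}. The second hypothesis sets aside the separate problem of finding a Lie algebroid at all, for which see \cite{AZ13,DHKQ26}.

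\vskip 2mm\noindent We answer the question in the negative. On $\R^9$, with coordinates $x,y\in\R^3$ and $t,u,z\in\R$, consider the linear vector fields
\begin{equation}\label{LT}
L_{ij}=x_i\partial_{x_j}-y_j\partial_{y_i},\qquad T_i=x_i\partial_t-u\,\partial_{y_i},\qquad 1\leq i,j\leq 3 .
\end{equation}
They annihilate $u$ and $\sigma:=ut+\langle x,y\rangle$. Let $g\colon\R\to\R$ be smooth, with bounded derivatives of all orders. We require that $g$ vanishes only at $0$ and at the points $1/k$, $k\geq1$, and that its order at $1/k$ is $2k$. Let $\cF$ be generated by the vector fields \eqref{LT} together with
\begin{equation}\label{vert}
x_i\,u\,\partial_z,\qquad e^{-1/u^2}g(\sigma/u)\,u\,\partial_z,\qquad e^{-1/u^2}u^2\,\partial_z .
\end{equation}

\begin{theoremint}\label{smoothint}
The singular foliation $\cF$ is generated by a smooth action of a $17$-dimensional Lie group on $\R^9$, and it has a geometric resolution of finite length by trivial bundles. On every neighborhood of the origin, every universal Lie $\infty$-algebroid of $\cF$ has $l_3\neq0$.
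\end{theoremint}

\noindent The global question has a negative answer in the analytic settings too. Throughout, $\K$ is $\R$ or $\C$.

\begin{theoremint}\label{analyticint}
There is an analytic action of an $18$-dimensional Lie group on $\K^{10}$ whose singular foliation has an analytic geometric resolution of finite length by trivial bundles, and all of whose universal Lie $\infty$-algebroids over $\K^{10}$ have $l_3\neq0$.
\end{theoremint}

\noindent Algebraic group actions give no counterexample. Call a Lie algebra of polynomial vector fields \emph{locally finite} if every polynomial lies in a finite-dimensional invariant subspace. Linear actions and algebraic group actions have this property.

\begin{theoremint}\label{positiveint}
The singular foliation generated by a finite-dimensional, locally finite Lie algebra of polynomial vector fields on $\K^N$ has a strict universal Lie $\infty$-algebroid of finite length with polynomial structure functions.
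\end{theoremint}

\noindent Even in this case, the ranks of a strict model cannot be bounded in terms of the group and the ranks of a resolution.

\begin{theoremint}\label{familyint}
There are singular foliations $\cF_k$, $k\geq1$, generated by algebraic actions of one $17$-dimensional group on $\K^9$, with the following properties. They have geometric resolutions whose ranks do not depend on $k$. Every strict universal Lie $\infty$-algebroid of $\cF_k$ near the origin satisfies
\[
\rk E_0+\rk E_{-1}\geq\tfrac15\sqrt{\log_2k}\,.
\]
\end{theoremint}

\noindent Two of our steps have analogues in \cite{NS24}. The anchor constructed there is a rational expression, the orthogonal projection onto the leaves, multiplied by an invariant function that clears its denominator. In the same way we multiply the singular first integral $g(\sigma/u)$ by an invariant function. The function $g$ then disappears from the Taylor series of the generators along $u=0$, but it survives in their relations. Furthermore, \cite{NS24} bounds from below the rank of every competing Lie algebroid by restricting a resolution to the singular point. We restrict the resolution to a line of singular points, where the zeros of $g$ appear as torsion.

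\vskip 2mm\noindent The new step is Theorem \ref{bound}. Let $A$ be a Lie algebroid on $\K^3\times\K$ that induces the foliation of all vector fields vanishing on the line $\{0\}\times\K$. We show that an invariant section of a representation of $A$ vanishes along this line either to infinite order or to an order bounded in terms of the ranks alone. The reason is that the line parametrizes a complete family of homomorphisms between two fixed Lie algebras. It is therefore a branch of an algebraic curve of bounded degree. The tools are classical: formal Levi decomposition \cite{C79,W00}, the deformation theory of homomorphisms \cite{NR67}, Kostant's theorem \cite{K61} and B\'ezout's theorem.

\vskip 2mm\noindent The paper is organized in the following way.

\vskip 2mm\noindent \emph{Section \ref{background}} recalls the definitions and extracts invariant ideals from a Lie $\infty$-algebroid with $l_3=0$.

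\vskip 2mm\noindent In \emph{Section \ref{examples}} we construct the actions and their resolutions, and we compute the torsion along a line.

\vskip 2mm\noindent \emph{Section \ref{formal}} proves the bound on orders of vanishing.

\vskip 2mm\noindent In \emph{Section \ref{main}} we deduce Theorems \ref{smoothint}, \ref{analyticint} and \ref{familyint}, and in \emph{Section \ref{positive}} we prove Theorem \ref{positiveint}.

\vskip 2mm\noindent Two facts about $\mathfrak{sl}_3$ are collected in \emph{Appendix \ref{app}}.

\section{Singular foliations and Lie \texorpdfstring{$\infty$}{infinity}-algebroids}\label{background}

\subsection{Basic definitions}

\noindent Let $\cO$ be the sheaf of smooth, real analytic or holomorphic functions on a manifold $M$. All vector bundles have finite rank. We use the grading of \cite{NS24}, in which the anchor is defined in degree $0$.

\begin{deff}
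A \emph{singular foliation} is a locally finitely generated subsheaf $\cF$ of the $\cO$-module of vector fields that is closed under the Lie bracket. A \emph{geometric resolution} of $\cF$ is a complex of vector bundles $(E_{-i},\dd)_{i\geq0}$ with a map $\rho\colon E_0\to TM$ such that $\cdots\to\Gamma(E_{-1})\to\Gamma(E_0)\to\cF\to0$ is an exact sequence of sheaves.
\end{deff}

\noindent The next statement combines Hilbert's syzygy theorem with two flatness results: analytic germs are flat over polynomials, and smooth germs are flat over analytic germs (Malgrange).

\begin{prop}[{\cite{T72}, \cite[Proposition 2.3]{LGLS20}}]\label{flat}
A module of polynomial vector fields on $\K^N$ has a finite resolution by finitely generated free modules. Every such resolution is also a geometric resolution in the analytic setting and, for $\K=\R$, in the smooth setting.
\end{prop}

\begin{deff}
A \emph{Lie $\infty$-algebroid} is a graded vector bundle $E=\bigoplus_{i\geq0}E_{-i}$ with an anchor $\rho\colon E_0\to TM$ and an $L_\infty$-structure on its sheaf of sections. The brackets $l_k$ have degree $2-k$. Writing $\dd=l_1$ and $[\cdot,\cdot]=l_2$, one requires $\rho\circ\dd=0$ and
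\[
[a,fb]=f[a,b]+\rho(a)(f)\,b\qquad (f\in\cO),
\]
where $\rho$ is extended by zero in negative degrees. All other brackets are $\cO$-multilinear. It is a \emph{universal Lie $\infty$-algebroid of $\cF$} if $(E,\dd,\rho)$ is a geometric resolution of $\cF$.
\end{deff}

\noindent We need only the first three $L_\infty$-identities. They say that $\dd^2=0$, that $\dd$ is a derivation of $[\cdot,\cdot]$, and that the Jacobiator of $[\cdot,\cdot]$ is, up to sign, the commutator of $\dd$ and $l_3$.

\subsection{Invariant ideals}

\noindent A \emph{representation} of a Lie algebroid $A$ is a vector bundle $V$ with a flat $A$-connection $\nabla$. An \emph{invariant functional} on $V$ is an $\cO$-linear map $s\colon\Gamma(V)\to\cO$ such that
\[
s(\nabla_av)=\rho(a)\big(s(v)\big)\qquad\text{for all sections $a$ of $A$ and $v$ of $V$}.
\]

\begin{lemma}\label{minors}
Let $E$ be a Lie $\infty$-algebroid with $l_3=0$, and put $e_0=\rk E_0$ and $e_1=\rk E_{-1}$. Let $X$ be an $n$-dimensional submanifold to which the anchor is tangent. Then there is a Lie algebroid $A$ over $X$, of rank $(n+1)e_0$, whose anchor has the same image as that of $E_0|_X$. For each $r\geq 1$, the ideal of $r\times r$ minors of $\dd\colon E_{-1}|_X\to E_0|_X$ is the image of an invariant functional on a representation of $A$ of rank at most $2^{e_0+e_1}$.
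\end{lemma}

\begin{proof}
Since $l_3=0$, the bracket satisfies the graded Jacobi identity. Hence $E_0$ is a Lie algebroid, $\nabla_am=[a,m]$ is a representation on $E_{-1}$, and $\dd(\nabla_am)=[a,\dd m]$. These structures restrict to $X$, because the anchor preserves the ideal of $X$.

Let $A=J^1(E_0|_X)$ be the jet algebroid \cite{CF05}. Its bracket and anchor are given by $[j^1a,j^1b]=j^1[a,b]$ and $\rho(j^1a)=\rho(a)$. It acts on $E_0|_X$ by $\nabla_{j^1a}b=[a,b]$, and on $E_{-1}|_X$ through the projection $A\to E_0|_X$. The sections $j^1a$ generate $\Gamma(A)$ locally, so $\dd$ intertwines these two representations. Take
\[
V=\big(\Lambda^rE_{-1}\otimes\Lambda^rE_0^*\big)\big|_X,\qquad s(m\otimes\alpha)=\big\langle\alpha,(\Lambda^r\dd)(m)\big\rangle .\qedhere
\]
\end{proof}

\section{The actions and their geometric resolutions}\label{examples}

\subsection{The actions}

\noindent The vector fields \eqref{LT} generate a linear action of $\mathrm{GL}_3\ltimes\K^3$. It is the sum of a representation in the variables $(x,t)$ and its dual in the variables $(y,u)$. In particular it preserves $u$ and $\sigma=ut+\langle x,y\rangle$.

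\vskip 2mm\noindent We treat three cases together. Each is given by a tuple of functions $f$ and three functions $g$, $\Phi$, $G$.

\vskip 2mm\noindent\textbf{Case (P$_k$).} Here $M=\K^9$, $f=(x_1,x_2,x_3)$, and
\[
g=t^k,\qquad\Phi=u^k,\qquad G=\sigma^k .
\]

\noindent\textbf{Case (S).} Here $M=\R^9$, $f=(x_1,x_2,x_3)$, the function $g=g(t)$ is as in the introduction, and
\[
\Phi=e^{-1/u^2},\qquad G=e^{-1/u^2}g(\sigma/u),
\]
both extended by zero to $u=0$. Since all derivatives of $g$ are bounded, every derivative of $G$ tends to zero locally uniformly as $u\to0$. So $G$ is smooth.

To see that $g$ exists, put $U_0=(-\infty,0)$, $U_1=(\frac12,\infty)$, and $U_k=(\frac1{k+1},\frac1{k-1})$ for $k\geq2$. Choose smooth functions $g_k\geq0$ with bounded derivatives of all orders that vanish outside $U_k$. Let $g_k$ be positive on $U_k$, except for a zero of order $2k$ at $1/k$ when $k\geq1$. Then $g=\sum_k2^{-k}g_k/\|g_k\|_{C^k}$ has the required properties.

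\vskip 2mm\noindent\textbf{Case (A).} Here $M=\K^{10}$, with an additional coordinate $\lambda$. The series
\[
F(w,\lambda)=\sum_{k\in\mathbb Z}e^{-(\lambda-k)^2}\,\frac{\sin\pi(\lambda-k)}{\pi(\lambda-k)}\;w^{|k|}
\]
defines an entire function with real coefficients, and $F(w,k)=w^{|k|}$ for $k\in\mathbb Z$. We take $f=(x_1,x_2,x_3,\sin\pi\lambda)$ and
\[
g=F(t,\lambda),\qquad\Phi=F(u,\lambda),\qquad G=F(\sigma,\lambda).
\]

\vskip 2mm\noindent In each case $0$ is a regular value of $f$, and $\sigma=ut$ on the submanifold $Y=\{f=0\}$. The following properties are immediate.
\begin{enumerate}
\item[(a)] The functions $\Phi$ and $G$ are annihilated by all $L_{ij}$ and $T_i$, and the linear span of the $f_i$ is invariant.
\item[(b)] On $Y$ one has $G=\Phi g$.
\item[(c)] The zero set of $\Phi$ is nowhere dense in $Y$, and that of $g$ is nowhere dense in $Y\cap\{u=0\}$.
\end{enumerate}

\begin{deff}\label{defF}
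Let $\cG$ be the module generated by the vector fields \eqref{LT}, and let $I$ be the ideal generated by the $f_i$, $G$ and $u\Phi$. We set
\[
\cF:=\cG\oplus I\,u\,\partial_z .
\]
\end{deff}

\noindent In Case (S) this is the foliation of the introduction. In Case (P$_k$) we denote it by $\cF_k$.

\begin{lemma}\label{action}
The module $\cF$ is the singular foliation generated by an action of a Lie group. The group has dimension $17$ in Cases \textup{(P$_k$)} and \textup{(S)}, and $18$ in Case \textup{(A)}. In Case \textup{(P$_k$)} the action is algebraic and the group does not depend on $k$.
\end{lemma}

\begin{proof}
Let $W$ be the linear span of the $f_i$, $G$ and $u\Phi$. It has dimension $5$, or $6$ in Case (A). Its elements do not depend on $z$, and by (a) it is invariant under $\mathrm{GL}_3\ltimes\K^3$. Let $h\in W$ act by $z\mapsto z+uh$. Together with the linear action, this defines an action of $(\mathrm{GL}_3\ltimes\K^3)\ltimes W$. Its fundamental vector fields generate $\cF$.
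\end{proof}

\noindent In particular $\cF$ is the image of the anchor of an action Lie algebroid.

\subsection{The resolution and its torsion}

\begin{prop}\label{resolution}
The foliation $\cF$ has a geometric resolution of finite length by trivial bundles. In Case \textup{(P$_k$)} its ranks can be chosen independently of $k$.
\end{prop}

\begin{proof}
As a module, $\cF\cong\cG\oplus I$. Proposition \ref{flat} applies to $\cG$, so it remains to resolve $I$. Consider the exact sequence
\[
0\longrightarrow(f)\longrightarrow I\longrightarrow I/(f)\longrightarrow0 .
\]
The Koszul complex $K$ of $f$ resolves $\cO_Y=\cO/(f)$, and its truncation resolves the ideal $(f)$. By (b) we have $I/(f)=\Phi\cdot(g,u)\cO_Y$. By (c), division by $\Phi$ is an isomorphism
\begin{equation}\label{iso}
I/(f)\cong(g,u)\cO_Y,\qquad G\mapsto g,\quad u\Phi\mapsto u .
\end{equation}
The function $u$ is a coordinate on $Y$, and by (c) the function $g$ is not a zero divisor modulo $u$. Hence
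\begin{equation}\label{kos}
0\longrightarrow\cO_Y\xrightarrow{\ (u,-g)\ }\cO_Y^2\longrightarrow(g,u)\cO_Y\longrightarrow0
\end{equation}
is exact. Therefore the tensor product of $K$ with the complex $(u,-g)\colon\cO\to\cO^2$ is a finite free resolution of $I/(f)$.

Surjections between these sheaves are surjective on global sections. This follows from partitions of unity in the smooth setting and from Cartan's Theorem B in the analytic ones. The horseshoe lemma therefore combines the two resolutions into a finite free resolution of $I$. Its ranks depend only on the number of entries of $f$.
\end{proof}

\noindent Let $X$ be the submanifold $\{y=0,\ u=0,\ z=0\}$. In Case (A) we impose in addition $\lambda=k$ for a fixed integer $k$. Then $X$ has coordinates $(x,t)$, and all generators of $\cF$ are tangent to it. Their nonzero restrictions are $x_i\partial_{x_j}$ and $x_i\partial_t$. Thus:

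\begin{enumerate}
\item[($*$)] The foliation $\cF$ is tangent to $X$ and induces on it the module of all vector fields that vanish on the line $Z=\{x=0\}\subset X$.
\end{enumerate}

\begin{deff}
For $p\in Z$, let $\sS_p$ be the ring of formal power series on $Z$ at $p$. It is an algebra over the stalk $\cO_p$. We denote by $\kappa_p(\cF)$ the dimension of the torsion submodule of the finitely generated $\sS_p$-module $\cF\otimes\sS_p$, where the tensor product is taken with the stalk of $\cF$ over $\cO_p$.
\end{deff}

\begin{lemma}\label{torsion}
If $g|_Z$ has finite order $m$ at $p$, then $\kappa_p(\cF)\geq m$.
\end{lemma}

\begin{proof}
Consider the class $\tau$ of $u\Phi$ in the direct summand $I\otimes\sS_p$ of $\cF\otimes\sS_p$. By (b), $\Phi g\in I$, so $g\cdot u\Phi\in uI$. Since $u$ vanishes on $Z$, we get $g\tau=0$.

On the other hand, \eqref{iso} and \eqref{kos} give a homomorphism
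\[
I\otimes\sS_p\longrightarrow\big(I/(f)\big)\otimes\sS_p\cong\sS_p\oplus\sS_p/(g)
\]
that sends $\tau$ to $(0,1)$. So $\tau$ generates a submodule isomorphic to $\sS_p/(g)$, which has dimension $m$.
\end{proof}

\section{Invariant ideals of formal Lie algebroids}\label{formal}

\subsection{The bound}

\noindent In this section
\[
\sS=\K[[t]],\qquad R=\sS[[x_1,x_2,x_3]],
\]
$\fm$ is the maximal ideal of $R$, and $(x)=(x_1,x_2,x_3)$. We write $\Der R$ for the free $R$-module on $\partial_{x_1},\partial_{x_2},\partial_{x_3},\partial_t$. Lie algebroids and representations over $R$ are free modules of finite rank satisfying the usual axioms. Taylor expansion at a point produces such objects from smooth or analytic ones.

\begin{theorem}\label{bound}
Let $A$ be a Lie algebroid over $R$ with $\rho(A)=(x)\Der R$. Let $s\colon V\to R$ be an invariant functional on a representation of $A$, and let $\fa$ be the image of $s(V)$ in $R/(x)=\sS$. If $\fa=(t^k)$ with $k<\infty$, then
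\[
k\leq\max(2,\rk V)^{\,5\rk A}.
\]
\end{theorem}

\noindent We prepare the proof with four lemmas. Let $\fs\cong\mathfrak{sl}_3$ be the Lie algebra of divergence-free linear vector fields in $x$. Let $\fp\subset\fs$ be the $5$-dimensional subalgebra of those that vanish at $e=(1,0,0)$. The first lemma is a version of the formal Levi decomposition \cite{C79,W00}.

\begin{lemma}\label{levi}
There is a Lie algebra homomorphism $\iota\colon\fs\to A$ with $\rho(\iota(\xi))=\xi$. Let $\fs$ act on $A$ by $[\iota(\xi),\cdot\,]$ and on $V$ by $\nabla_{\iota(\xi)}$. Then there are equivariant isomorphisms of $R$-modules
\[
A\cong R\otimes A_0,\qquad V\cong R\otimes V_0,
\]
where $A_0$ and $V_0$ are finite-dimensional $\fs$-modules.
\end{lemma}

\begin{proof}
The anchor preserves each $\fm^j$, so $\fm^jA$ is a Lie ideal of finite codimension. Let $\fh_j$ be the image of $\rho^{-1}(\fs)$ in $A/\fm^jA$. Since $\rho(\fm^jA)\subset\fm^{j+1}\Der R$, the anchor induces compatible surjections $\fh_j\to\fs$ for $j\geq1$.

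By Levi's theorem, a surjection from a finite-dimensional Lie algebra onto a semisimple one splits. So we can choose a section $\iota_1\colon\fs\to\fh_1$ and then, successively, homomorphisms $\iota_{j+1}\colon\fs\to\fh_{j+1}$ lifting $\iota_j$. Their limit is $\iota$.

Let $P$ be $A$ or $V$, and put $P_0=P/\fm P$. The $\fs$-modules $P/\fm^jP$ are finite-dimensional, hence completely reducible. So the identity of $P_0$ lifts successively to equivariant maps $P_0\to P/\fm^jP$, and in the limit to $P$. The induced map $R\otimes P_0\to P$ is an isomorphism by Nakayama's lemma.
\end{proof}

\noindent We also have $R=R\otimes\K$ and $\Der R=R\otimes T$, where $T$ is the $\fs$-module of constant vector fields. For any module $P=R\otimes P_0$ of this kind, let $P^{\fin}$ be the set of elements that lie in a finite-dimensional $\fs$-submodule.

\begin{lemma}\label{finite}
One has $P^{\fin}=\sS[x]\otimes P_0$. An equivariant $R$-linear map $\theta\colon P\to P'$ between such modules satisfies
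\[
\theta(P^{\fin})=\theta(P)\cap P'^{\,\fin},\qquad \theta(P^{\fs})=\pi_0\big(\theta(P)\big),
\]
where $\pi_0$ is the equivariant projection onto the invariants. On $R$, this projection is restriction to $x=0$.
\end{lemma}

\begin{proof}
We have $P=\prod_j\sS\otimes\K[x]_j\otimes P_0$, where $\K[x]_j$ is the space of homogeneous polynomials of degree $j$. The modules $\K[x]_j$ are irreducible and pairwise non-isomorphic. An irreducible module $W$ occurs in $\K[x]_j\otimes P_0$ only if $\K[x]_j$ occurs in $W\otimes P_0^*$. This happens for finitely many $j$, which proves the first assertion.

The projections onto the $W$-isotypic components of the modules $P/\fm^jP$ define a projection $\pi_W\colon P\to P^{\fin}$, and it commutes with $\theta$. An element is in $P^{\fin}$ exactly when it is the sum of finitely many of its projections. The remaining assertions follow.
\end{proof}

\subsection{A curve of homomorphisms}

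\noindent All structure maps are $\fs$-equivariant. Hence $A^{\fin}$ is a Lie algebroid over $\sS[x]$, it acts on $V^{\fin}$, and $s(V^{\fin})\subset\sS[x]$. By Lemma \ref{finite}, $\rho(A^{\fin})=(x)\sS[x]\otimes T$.

\vskip 2mm\noindent Everything is now polynomial in $x$, so we may set $x=e$. Let $\fq=(x_1-1,x_2,x_3)\subset\sS[x]$. Reduction modulo $\fq$ gives
\[
\bar A=\sS\otimes A_0,\qquad\bar V=\sS\otimes V_0,\qquad\bar\rho\colon\bar A\to\sS\otimes T,\qquad\bar s\colon\bar V\to\sS ,
\]
and $\bar\rho$ is surjective. The Lie algebra $\fp$ preserves $\fq$. It acts $\sS$-linearly on $\bar A$, $\bar V$ and $\sS\otimes T$ through its actions on $A_0$, $V_0$ and $T$. The maps $\bar\rho$ and $\bar s$ are $\fp$-equivariant.

\vskip 2mm\noindent The elements of $A^{\fin}$ whose anchor preserves $\fq$ form a subalgebra. It contains $\fq A^{\fin}$ as an ideal, and the quotient is $A'=\bar\rho^{-1}(\sS\,\partial_t)$. So $A'$ is a Lie algebroid over $\sS$. It acts on $\bar V$, with invariant functional $\bar s$.

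\vskip 2mm\noindent Choose $D\in A'$ with $\bar\rho(D)=\partial_t$. Then $[D,\cdot\,]$ and $\nabla_D$ are connections on the free $\sS$-modules $\ker\bar\rho$ and $\bar V$. Such a connection has a basis of horizontal elements. Denoting the spaces of horizontal elements by $\fk$ and $\mathbb V$, we obtain
\[
\ker\bar\rho=\sS\otimes\fk,\qquad\bar V=\sS\otimes\mathbb V .
\]
By the Jacobi identity and flatness, $\fk$ is a Lie algebra over $\K$ and $\mathbb V$ is a $\fk$-module. The functional $\bar s$ is the $\sS$-linear extension of a linear form $s_0\colon\mathbb V\to\K$ that vanishes on $\fk\cdot\mathbb V$.

\vskip 2mm\noindent For $\xi\in\fp$, the reduction of $\iota(\xi)$ lies in $\ker\bar\rho$. This defines a homomorphism
\[
\varphi\colon\fp\longrightarrow\sS\otimes\fk ,
\]
through which $\fp$ acts on $A'$ and on $\bar V$. We regard $\varphi=\varphi(t)$ as a formal curve in the vector space $C^1=\Hom_{\K}(\fp,\fk)$. Its derivative is $\dot\varphi(\xi)=[D,\varphi(\xi)]$. Let $B^1\subset Z^1\subset C^1$ be the coboundaries and cocycles of $\fp$ with values in $\fk$, for the action $\ad\circ\varphi(0)$.

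\begin{lemma}\label{versal}
The space $H^1(\fp,\fk)=Z^1/B^1$ is one-dimensional and is spanned by the class of $\dot\varphi(0)$.
\end{lemma}

\begin{proof}
Setting $t=0$ in $\bar\rho$ gives an exact sequence of $\fp$-modules
\[
0\longrightarrow\fk\longrightarrow A_0\longrightarrow T\longrightarrow0 .
\]
By Lemma \ref{kostant}, $H^1(\fp,A_0)=0$. So the connecting map identifies $H^1(\fp,\fk)$ with the cokernel of $A_0^{\fp}\to T^{\fp}$. The space $T^{\fp}$ is spanned by $\partial_{x_1}$ and $\partial_t$.

By Lemma \ref{frobenius}, $A_0^{\fp}$ consists of the values at $(x,t)=(e,0)$ of the elements of $A^{\fs}$. By Lemma \ref{finite}, $\rho(A^{\fs})$ is the module of invariant elements of $(x)\Der R$. These are the multiples of $\sum_ix_i\partial_{x_i}$ by elements of $\sS$. Hence the image of $A_0^{\fp}$ is $\K\,\partial_{x_1}$, and the cokernel is spanned by $\partial_t$.

Finally, the connecting map sends $\partial_t$ to the class of the cocycle
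\[
\xi\longmapsto[\varphi(\xi),D]\big|_{t=0}=-\dot\varphi(0)(\xi).\qedhere
\]
\end{proof}

\begin{lemma}\label{algebraic}
There are polynomials $Q_1,\dots,Q_N$ on $C^1$, of degree at most $\rk V$, with the following property. For every $\eta\in t\sS\otimes\fk$, the curve $\psi=e^{\ad\eta}\circ\varphi$ satisfies
\[
\fa=\big(Q_1(\psi),\dots,Q_N(\psi)\big).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{finite}, $\fa=s(V^{\fs})$. For $v\in V^{\fs}$ the series $s(v)$ is invariant, so it does not depend on $x$ and equals its value at $x=e$. By Lemma \ref{frobenius}, evaluation at $x=e$ maps $V^{\fs}$ onto $\sS\otimes V_0^{\fp}=\bar V^{\fp}$. Therefore
\[
\fa=\bar s\big(\bar V^{\fp}\big).
\]

For $\chi\in C^1$, define $\mu(\chi)\colon\mathbb V\to\Hom_{\K}(\fp,\mathbb V)$ by $\mu(\chi)(v)(\xi)=\chi(\xi)v$. The kernel of $\mu(\varphi)$ on $\bar V$ is $\bar V^{\fp}$. In the trivialization $\bar V=\sS\otimes V_0$, the matrix of $\mu(\varphi)$ is constant. Let $r$ be its rank. In suitable bases over $\sS$, it is then the identity matrix of size $r$ bordered by zeros. It follows that the minors of size $r+1$ of the matrix
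\begin{equation}\label{stack}
\begin{pmatrix}\mu(\varphi)\\ s_0\end{pmatrix}
\end{equation}
generate the ideal $\bar s(\ker\mu(\varphi))=\fa$. Let $Q_1,\dots,Q_N$ be these minors, computed in fixed bases of $\fp$ and $\mathbb V$, as polynomials in $\chi$.

The automorphism $e^{\eta}$ of $\bar V$ preserves $\bar s$ and conjugates the action of $\varphi$ into that of $\psi$. So replacing $\varphi$ by $\psi$ multiplies \eqref{stack} on both sides by invertible matrices. This does not change the ideal of minors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
We may assume $k\geq1$. Choose a complement $\mathcal N$ of $B^1$ in $C^1$. There is an element $\eta=\sum_{j\geq1}t^j\eta_j$ of $t\sS\otimes\fk$ such that
\[
\psi:=e^{\ad\eta}\circ\varphi\in\varphi(0)+t\sS\otimes\mathcal N .
\]
Indeed, the coefficient of $t^j$ in $\psi$ is the arbitrary coboundary $[\eta_j,\varphi(0)(\cdot)]$ plus terms that involve only $\varphi$ and $\eta_1,\dots,\eta_{j-1}$. So the $\eta_j$ can be chosen recursively. The cocycle $\dot\psi(0)$ is cohomologous to $\dot\varphi(0)$, and is nonzero by Lemma \ref{versal}.

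Let $\Lambda$ be the ring of formal power series on the affine space $\varphi(0)+\mathcal N$ at $\varphi(0)$. Let $\mathfrak b\subset\Lambda$ be the ideal generated by the equations
\begin{equation}\label{hom}
\chi([\xi,\xi'])=[\chi(\xi),\chi(\xi')],\qquad\xi,\xi'\in\fp ,
\end{equation}
which have degree at most two in $\chi$. The Zariski tangent space of $\Lambda/\mathfrak b$ is $Z^1\cap\mathcal N\cong H^1(\fp,\fk)$, and it is one-dimensional. Hence $\Lambda/\mathfrak b$ is a quotient of a power series ring in one variable.

The curve $\psi$ satisfies \eqref{hom}, so it defines a homomorphism $\Lambda/\mathfrak b\to\sS$. This map is surjective because $\dot\psi(0)\neq0$. It is therefore an isomorphism. By Lemma \ref{algebraic},
\[
\Lambda/(\mathfrak b,Q_1,\dots,Q_N)\cong\sS/\fa .
\]

Thus $\varphi(0)$ is an isolated zero, with local algebra of dimension $k$, of a system of polynomials of degree at most $\delta=\max(2,\rk V)$. The number of variables is $n=\dim\mathcal N\leq5\rk A$. A set of $n$ general linear combinations of these polynomials still has an isolated zero at $\varphi(0)$, and its multiplicity is at least $k$. By B\'ezout's theorem, the multiplicity of an isolated zero of $n$ polynomials of degree at most $\delta$ in $n$ variables is at most $\delta^n$ \cite[Section 12.3]{F98}. Hence $k\leq\delta^{5\rk A}$.
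\end{proof}

\section{Non-existence of strict universal Lie \texorpdfstring{$\infty$}{infinity}-algebroids}\label{main}

\noindent The following obstruction applies to any singular foliation with property ($*$), in each of the three settings.

\begin{theorem}\label{obstruction}
Let $\cF$ be a singular foliation, and let $X$ be a submanifold with coordinates $(x,t)\in\K^3\times\K$ for which \textup{($*$)} holds. Suppose that near $p\in Z$ the foliation has a universal Lie $\infty$-algebroid $E$ with $l_3=0$. Put $e_0=\rk E_0$ and $e_1=\rk E_{-1}$. Then
\[
\kappa_p(\cF)\leq2^{\,25\,e_0(e_0+e_1)} .
\]
\end{theorem}

\begin{proof}
The tensor product is right exact, so $\cF\otimes\sS_p$ is the cokernel of the matrix over $\sS_p$ obtained from $\dd\colon E_{-1}\to E_0$. Let $r$ be the rank of this matrix over the fraction field. If $r=0$, there is no torsion. Otherwise the Smith normal form shows that the $r\times r$ minors generate an ideal of codimension $\kappa_p(\cF)$ in $\sS_p$.

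Lemma \ref{minors} gives a Lie algebroid $A$ over $X$ of rank $5e_0$, and an invariant functional on a representation of rank at most $2^{e_0+e_1}$ whose image is the ideal of these minors. Take Taylor series at $p$. By ($*$), the image of the anchor becomes $(x)\Der R$. The inequality now follows from Theorem \ref{bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smoothint}]
Take Case (S). The first assertions are Lemma \ref{action} and Proposition \ref{resolution}. Suppose that $\cF$ has a universal Lie $\infty$-algebroid with $l_3=0$ on a ball around the origin. For large $k$, this ball contains the point $p_k\in Z$ with $t=1/k$. By Lemma \ref{torsion}, $\kappa_{p_k}(\cF)\geq2k$. The ranks $e_0$ and $e_1$ are the same at all these points, which contradicts Theorem \ref{obstruction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analyticint}]
Take Case (A), and use Lemma \ref{action} and Proposition \ref{resolution} again. For $k\geq1$, let $X$ be the submanifold with $\lambda=k$, and let $p_k$ be its point $(x,t)=(0,0)$. On $X$ we have $g=t^k$, so $\kappa_{p_k}(\cF)\geq k$. The ranks of a vector bundle over $\K^{10}$ are constant. Hence Theorem \ref{obstruction} excludes $l_3=0$.
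\end{proof}

\begin{proof}[Proof of Theorem \ref{familyint}]
Take Case (P$_k$). Lemma \ref{action} and Proposition \ref{resolution} give the actions and the resolutions. Lemma \ref{torsion} and Theorem \ref{obstruction}, applied at the origin, give $\log_2k\leq25(e_0+e_1)^2$.
\end{proof}

\begin{rem}
Theorem \ref{smoothint} holds on $\R^N$ for every $N\geq9$. It suffices to add coordinates on which the group acts trivially, and to set them equal to zero on $X$.
\end{rem}

\section{Locally finite actions}\label{positive}

\noindent The proof of Theorem \ref{positiveint} is an equivariant form of the classical method of killing cycles. It rests on the fact that an equivariant module is a quotient of an equivariant free module. For algebraic groups this is the resolution property studied by Thomason \cite{T87}.

\begin{proof}[Proof of Theorem \ref{positiveint}]
Let $\fh$ be the Lie algebra. In this proof $\cO$ is the polynomial ring in $N\geq1$ variables, and we identify trivial bundles with their polynomial sections. Let $E_0=\cO\otimes\fh$ be the action Lie algebroid.

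\vskip 2mm\noindent\textbf{Step 1. Adjoining generators.} Let $W_1,\dots,W_j$ be finite-dimensional $\fh$-modules, with $W_i$ in degree $-i$. Let $\mathfrak L$ be the tensor product of $\cO$ with the free graded Lie algebra on $W_1\oplus\dots\oplus W_j$. It is a free $\cO$-module of finite rank in each degree. The Lie algebra $\fh$ acts on it by derivations, and $(f\xi)\cdot m=f\,(\xi\cdot m)$ extends this to a representation of $E_0$. The semidirect product $E=E_0\ltimes\mathfrak L$ satisfies the graded Jacobi identity and the Leibniz rule.

Suppose that we are given equivariant maps $W_1\to\ker\rho$ and $W_i\to\mathfrak L_{-i+1}$ for $i\geq2$. The bracket on $\ker\rho\ltimes\mathfrak L$ is $\cO$-bilinear. By freeness, the given maps extend uniquely to an $\cO$-linear derivation $\dd\colon\mathfrak L\to\ker\rho\ltimes\mathfrak L$ of degree one. By uniqueness, $\dd$ is $\fh$-equivariant. Since $\rho\circ\dd=0$, we obtain for $f\in\cO$, $\xi\in\fh$ and $m\in\mathfrak L$
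\[
\dd[f\xi,m]=f[\xi,\dd m]=[f\xi,\dd m].
\]
So $\dd$, extended by zero on $E_0$, is a derivation of $E$. Its square is a derivation as well, and it vanishes if it vanishes on the $W_i$.

\vskip 2mm\noindent\textbf{Step 2. Killing cycles.} We choose the $W_i$ by induction, starting from $j=0$. Suppose that $\dd^2=0$ and that the complex $E\xrightarrow{\rho}\cF$ is exact in degrees $0,\dots,-j+1$. The cycles in degree $-j$, by which we mean $\ker\rho$ if $j=0$, form a finitely generated $\cO$-module that is invariant under $\fh$.

The action of $\fh$ on $E_{-j}$ is locally finite, since $E_{-j}$ is the tensor product of $\cO$ with a finite-dimensional module. So the cycles are generated by a finite-dimensional invariant subspace. Adjoin a copy $W_{j+1}$ of this subspace in degree $-j-1$, with $\dd$ the inclusion. This makes the complex exact in degree $-j$, and it leaves $E_0,\dots,E_{-j}$ unchanged. In the limit we obtain a strict Lie $\infty$-algebroid that resolves $\cF$ and has finite rank in each degree.

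\vskip 2mm\noindent\textbf{Step 3. Truncation.} The submodule $\dd E_{-N-1}\oplus\bigoplus_{i>N}E_{-i}$ is acyclic and is an ideal for the bracket. The quotient is therefore again a strict resolution of $\cF$, and it vanishes in degrees below $-N$. Its term in degree $-N$ is an $N$-th syzygy of $\cF$. This term is projective by Hilbert's syzygy theorem, hence free by the Quillen--Suslin theorem. By Proposition \ref{flat}, the quotient is a geometric resolution in the analytic and smooth settings as well.
\end{proof}

\begin{rem}
Theorem \ref{smoothint} uses a flat function, and Theorem \ref{analyticint} uses a sequence of points that tends to infinity. We do not know whether the question has a counterexample among \emph{germs} of analytic singular foliations.
\end{rem}

\appendix

\section{Two facts about \texorpdfstring{$\mathfrak{sl}_3$}{sl3}}\label{app}

\noindent We identify $\fs$ with $\mathfrak{sl}_3$, so that $\fp$ is the stabilizer of the vector $e$. Then $\fp=\mathfrak{sl}_2\ltimes\mathfrak n$, where $\mathfrak n$ is spanned by the elementary matrices $E_{12}$ and $E_{13}$. Let $W$ be a finite-dimensional $\fs$-module. Both statements below are compatible with complexification, so in the proofs we assume $\K=\C$.

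\begin{lemma}\label{frobenius}
Evaluation at $x=e$ is an isomorphism $(\K[x]\otimes W)^{\fs}\to W^{\fp}$.
\end{lemma}

\begin{proof}
The left-hand side is the space of $\mathrm{SL}_3$-equivariant polynomial maps $\C^3\to W$. The orbit of $e$ is $\C^3\setminus\{0\}$, and its stabilizer is connected. So a vector in $W^{\fp}$ extends uniquely to an equivariant regular map on this orbit. This map extends over the origin, which has codimension three.
\end{proof}

\begin{lemma}\label{kostant}
One has $H^1(\fp,W)=0$.
\end{lemma}

\begin{proof}
We may assume that $W$ is irreducible, of highest weight $a\omega_1+b\omega_2$ with $a,b\geq0$. The Hochschild--Serre spectral sequence and Whitehead's lemmas give $H^1(\fp,W)=H^1(\mathfrak n,W)^{\mathfrak{sl}_2}$.

The algebra $\mathfrak n$ is the nilradical of the parabolic subalgebra whose Levi factor has the simple root $\alpha_2$. Let $s_1$ be the reflection in the other simple root, and put $\varrho=\omega_1+\omega_2$. By Kostant's theorem \cite{K61}, $H^1(\mathfrak n,W)$ is the irreducible module of the Levi factor with highest weight
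\[
s_1(a\omega_1+b\omega_2+\varrho)-\varrho=-(a+2)\,\omega_1+(a+b+1)\,\omega_2 .
\]
As an $\mathfrak{sl}_2$-module, it is irreducible of highest weight $a+b+1\geq1$. So it has no nonzero invariants.
\end{proof}

\end{document}
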